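\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref,fullpage,enumerate}

\theoremstyle{plain}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{note}[subsection]{Note}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ess}{\mathbb{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title[Stability of higher Hochschild homology]{On the stability of higher Hochschild homology of local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Noetherian local rings whose higher Hochschild homology, over a regular base and with coefficients in the residue field, depends only on the suspension of the indexing space. They are the complete intersections whose equations, in the closed fiber, lie in the ideal generated by the $p$th powers of the variables. Over a field of characteristic zero they are the regular rings. We also show that a local ring is a complete intersection if and only if its higher Hochschild homology depends only on the cohomology ring of the space. The proofs use cell attachments and Postnikov towers to reduce both questions to local algebra.
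\end{abstract}

\maketitle

\section{Introduction}

The Loday construction assigns a commutative ring spectrum $\cL^E_X(R;C)$ to a pointed simplicial set $X$ and maps $E\to R\to C$ of commutative ring spectra. One places $C$ at the basepoint and $R$ at every other simplex, and smashes over $E$. For discrete rings this is Pirashvili's higher Hochschild homology \cite{P}. Over the sphere spectrum $\ess$, spheres give higher topological Hochschild homology, and tori give the targets of the trace maps out of iterated algebraic K-theory.

Spheres can be treated by iterated bar constructions, as Dundas, Lindenstrauss and Richter do for number rings in \cite{DLR}. A torus becomes a wedge of spheres after one suspension. Torus homology would therefore be equally accessible if $\cL^E_X(R;C)$ were \emph{stable}, that is, if it depended only on $\Sigma X$. Dundas and Tenti \cite{DT} proved stability for smooth algebras and disproved it for $\Q[t]/t^2$. Lindenstrauss and Richter \cite{LR} then asked which commutative ring spectra are stable.

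For ordinary rings, the previous results we know of are sufficient conditions and particular counterexamples. Quotients by regular sequences are stable over the ambient ring \cite{LR}, and commutative Hopf algebras are stable \cite{BRY,HKLRZ}. The rings $\Q[t]/t^e$ for $e\geq2$ and $\F_p[t]/t^e$ for $2\leq e<p$ are not \cite{HKLRZ}. In a different direction, the torus homology of $\F_p$ over $\ess$ is studied by Veen \cite{V} and Zha \cite{Z}. This paper gives a necessary and sufficient condition for all Noetherian local rings over a regular base with the same residue field, with coefficients in that field.

Our splitting argument resembles a step in \cite{DLR}. There, Postnikov sections are used to isolate a map of square-zero extensions. This map factors through the augmentation, and so a pushout splits as a smash product. We apply a similar test to the attaching maps of cells and of ring-theoretic relations. A Postnikov tower also gives a converse: an attaching map which is nonzero on positive homotopy groups causes a drop in dimension.

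\subsubsection*{Statement of results}
A \emph{space} is a finite, connected, pointed simplicial set. We fix a field $k$ of characteristic $p\geq0$, and homology and cohomology have coefficients in $k$. We write $X^\vee$ for the wedge of spheres with the same Betti numbers as $X$.

Let $\Lambda\to R$ be a local homomorphism of Noetherian local rings, both with residue field $k$, and assume that $\Lambda$ is regular. The main examples are $\Lambda=k$ and the Witt vectors $\Lambda=W(k)$. We say that $X$ \emph{splits} if $\cL^\Lambda_X(R;k)$ and $\cL^\Lambda_{X^\vee}(R;k)$ have isomorphic homotopy groups as graded vector spaces, and we use the same word for other bases.

\begin{Def}\label{def:m}
Write the completion of $R/\fm_\Lambda R$ as
\[ \bar R=k[[x_1,\dots,x_n]]/J,\qquad J\subseteq\fn^2,\quad \fn=(x_1,\dots,x_n). \]
Let $\fn^{[p]}=(x_1^p,\dots,x_n^p)$ if $p>0$, and let $\fn^{[0]}=0$. Set
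\[ m(R)=\sup\{\,j : J\subseteq \fn^{[p]}+\fn^j\,\}\in\{2,3,\dots,\infty\}. \]
Thus $m(R)=\infty$ exactly when $J\subseteq\fn^{[p]}$.
\end{Def}

Our main result is:

\medskip\noindent{\bf Theorem~\ref{thm:stable}.}
The following are equivalent.
\begin{enumerate}[(i)]
\item $R$ is a complete intersection and $J\subseteq\fn^{[p]}$.
\item The augmented commutative $Hk$-algebra $\cL^\Lambda_X(R;k)$ depends only on the Betti numbers of $X$.
\item The graded vector space $\pi_*\cL^\Lambda_X(R;k)$ depends only on $\Sigma X$.
\item Every torus splits.
\end{enumerate}
If these conditions fail, the smallest torus which does not split is $T^{m(R)}$ when $R$ is a complete intersection, and $T^2$ when it is not.

\medskip
For $r\geq2$, let $Y_r$ be obtained from a wedge of circles $a_1,\dots,a_r$ by attaching a $2$-cell along the commutator
\[ w_r=[a_1,[a_2,\dots,[a_{r-1},a_r]\dots]]. \]
Then $Y_2=T^2$ and $\Sigma Y_r\simeq\Sigma Y_r^\vee$. These spaces separate the complete intersections from all other rings.

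\medskip\noindent{\bf Theorem~\ref{thm:ci}.}
The following are equivalent.
\begin{enumerate}[(i)]
\item $R$ is a complete intersection.
\item The augmented commutative $Hk$-algebra $\cL^\Lambda_X(R;k)$ depends only on the graded ring $H^*(X)$.
\item The space $Y_r$ splits for some $r\geq3$.
\end{enumerate}

\medskip
We draw three consequences in Section~\ref{sec:examples}. In characteristic zero, stability at all closed points characterizes smoothness, which is a converse to the result of Dundas and Tenti. The algebra $k[t]/t^e$, with coefficients in itself, is stable exactly when $e(e-1)=0$ in $k$. Finally, a number ring is stable over $\Z$ at a prime of ramification index $e$ above $p$ exactly when $e=1$ or $e\geq p$.

The question of \cite{LR} for arbitrary ring spectra is not answered here. Over $\ess$ we prove that our conditions are necessary when $k$ is finite (Theorem~\ref{thm:sphere}), and we make no claim about their sufficiency.

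\section{Attaching cells}

All smash products and relative tensor products are derived. For a commutative $k$-algebra $C$, the augmented commutative $HC$-algebras are tensored over pointed simplicial sets. We write $X\odot B$ for this tensor. It preserves homotopy colimits in each variable, so
\[ S^1\odot B\simeq HC\wedge_BHC,\qquad (X\vee Y)\odot B\simeq (X\odot B)\wedge_{HC}(Y\odot B). \]
In this notation $\cL^E_X(R;C)=X\odot(HC\wedge_EHR)$. The same construction exists for augmented simplicial commutative $C$-algebras. The Eilenberg--Mac\,Lane functor preserves homotopy colimits and reflects equivalences, so we may calculate with simplicial algebras when these are available.

Call an augmented commutative $Hk$-algebra $B$ \emph{small} if it is connective, $\pi_0B=k$, and each $\pi_iB$ is finite dimensional. Put $h(B)=\sum_i\dim_k(\pi_iB)\,t^i$. Inequalities of such series are coefficientwise.

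\begin{lemma}\label{lem:postnikov}
Let $B\to B'$ be a map of small algebras and let $D=B'\wedge_BHk$. Then $S^1\odot B$ and $D$ are small, and
\[ h(D)\leq h(B')\,h(S^1\odot B). \]
If equality holds, then $\pi_*B'\to\pi_*D$ is injective.
\end{lemma}

\begin{proof}
The bar spectral sequence shows that $S^1\odot B$ is small. Consider the Postnikov tower of $B'$ as a $B$-module. The algebra $B$ acts on each layer $\Sigma^tH\pi_tB'$ through its zeroth Postnikov section, which is the augmentation. Smashing with $Hk$ over $B$ gives a first quadrant spectral sequence (compare \cite[II.6]{Q})
\[ E^2_{s,t}=\pi_s(Hk\wedge_BHk)\otimes_k\pi_tB'\Rightarrow\pi_{s+t}D. \]
Its edge homomorphism $E^2_{0,t}\to\pi_tD$ is induced by $B'\to D$. This proves the inequality. In the case of equality all differentials vanish, so the edge homomorphism is injective.
\end{proof}

We treat two bases at once:
\begin{enumerate}[(A)]
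\item $E=H\Lambda$;
\item $E=\ess$, where $k$ is finite, $R$ is complete, and $\Lambda=W(k)$ is used to define $m(R)$.
\end{enumerate}
We abbreviate $\cL^E_X(R;k)$ to $\cL_X$. For any base, an exchange of pushouts gives
\begin{equation}\label{eq:circle}
\cL^E_{S^1}(R;k)\simeq Hk\wedge_{Hk\wedge_EHk}(Hk\wedge_{HR}Hk).
\end{equation}
Hence $\cL_{S^1}$ is small in both cases. By Lemma~\ref{lem:postnikov} and induction on cells, $\cL_X$ is small for every space $X$.

The same induction shows that a map $B\to B'$ which becomes an equivalence after applying $S^1\odot-$ also does so after applying $X\odot-$. By \eqref{eq:circle} and flatness, localizing or completing a Noetherian ring at the kernel of its map to $k$ does not change its Loday constructions with coefficients in $k$. This applies to the base as well. We may therefore assume that $\Lambda$ and $R$ are complete.

\begin{prop}\label{prop:criterion}
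Let $X$ have a finite CW structure in which the number of $i$-cells equals $\dim H_i(X)$ for every $i$. In either case (A) or (B), if $X$ splits, then the inclusion of the $1$-skeleton induces an injection $\pi_*\cL_{X^{(1)}}\to\pi_*\cL_X$.
\end{prop}

\begin{proof}
Attach the cells of dimension $i\geq2$ one at a time, along pointed maps. If $Y'=Y\cup e^i$, then $\cL_{Y'}\simeq\cL_Y\wedge_{\cL_{S^{i-1}}}Hk$. Lemma~\ref{lem:postnikov} gives $h(\cL_{Y'})\leq h(\cL_Y)h(\cL_{S^i})$. Together these inequalities give $h(\cL_X)\leq h(\cL_{X^\vee})$. All the series have nonnegative coefficients and constant term $1$. Equality at the end therefore forces equality at every step, and then every step is injective on homotopy groups.
\end{proof}

We also need to follow individual ring elements. Let $B$ be a connective augmented commutative $HC$-algebra. The canonical map $X\to\operatorname{Map}(B,X\odot B)$ is adjoint to a map of commutative $HC$-algebras $B\to F(X_+,X\odot B)$. Since $X$ is finite, the K\"unneth theorem identifies its effect on $\pi_0$ with a homomorphism of commutative $C$-algebras
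\begin{equation}\label{eq:theta}
\theta_X\colon\pi_0B\longrightarrow\bigoplus_{d\geq0}H^d(X)\otimes_k\pi_d(X\odot B).
\end{equation}
Its component for $d=0$ is the augmentation. It is natural in $B$, and for $\iota\colon Y\to X$ we have $(\iota^*\otimes1)\theta_X=(1\otimes\iota_*)\theta_Y$. We may regard $\theta_X(b)$ as a degree-preserving linear map $H_*(X)\to\pi_*(X\odot B)$.

If all products of $j$ classes of positive degree in $H^*(X)$ vanish, then $\theta_X$ kills the $j$th power of the augmentation ideal. In characteristic zero, $\theta_X$ is the analogue of the map underlying the Brown--Szczarba model of a function space \cite{BS}.

\section{The complete intersection case}

This section proves the following characterization.

\begin{theo}\label{thm:ci}
The following are equivalent.
\begin{enumerate}[(i)]
\item $R$ is a complete intersection.
\item The augmented commutative $Hk$-algebra $\cL^\Lambda_X(R;k)$ depends only on the graded ring $H^*(X)$.
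\item The space $Y_r$ splits for some $r\geq3$.
\end{enumerate}
\end{theo}

We begin with a calculation that allows general coefficients. Let $P=C[x_1,\dots,x_n]$, or let $C=k$ and $P=k[[x_1,\dots,x_n]]$. Given $g_1,\dots,g_c\in P$ with constant term zero, form the augmented simplicial commutative $C$-algebra
\[ B=P\otimes_{C[u_1,\dots,u_c]}C,\qquad u_j\mapsto g_j. \]
Here $(x)^{[p]}$ denotes the ideal $(x_1^p,\dots,x_n^p)$, or zero if $p=0$, and $(x)^\infty=0$.

\begin{prop}\label{prop:ci}
\begin{enumerate}[(i)]
\item If $H^*(X)\cong H^*(Y)$ as graded $k$-algebras, then $X\odot B\simeq Y\odot B$.
\item Let $2\leq m\leq\infty$, and suppose that every $g_j$ is congruent to a linear form modulo $(x)^{[p]}+(x)^m$. If $m<\infty$, suppose also that all products of $m$ classes of positive degree in $H^*(X)$ vanish. Then $X\odot B\simeq X^\vee\odot B$.
\end{enumerate}
These are equivalences of augmented simplicial commutative $C$-algebras.
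\end{prop}

\begin{proof}
For a simplicial $k$-vector space $M$ write $S(M)=C\otimes_k\operatorname{Sym}(M)$. Let $\tilde kX$ be the reduced simplicial vector space on $X$. Let $V$ and $U$ be the $k$-spans of the $x_i$ and of the $u_j$. Then
\[ X\odot C[u]=S(\tilde kX\otimes U),\qquad X\odot P\simeq S(\tilde kX\otimes V), \]
where for power series we use invariance under completion. Thus $X\odot B$ is the homotopy cofiber, in augmented algebras, of a map
\[ g_X\colon S(\tilde kX\otimes U)\longrightarrow S(\tilde kX\otimes V). \]

The source is free, and a simplicial vector space is equivalent to a sum of Eilenberg--Mac\,Lane objects. Hence the homotopy class of $g_X$ is determined by the induced linear map on $\tilde H_*(X)\otimes U$. By naturality of \eqref{eq:theta}, its restriction to $\tilde H_*(X)\otimes u_j$ is
\begin{equation}\label{eq:substitute}
\theta_X(g_j)=g_j\bigl(\theta_X(x_1),\dots,\theta_X(x_n)\bigr).
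\end{equation}
Here $\theta_X(x_i)$ is the tautological map $a\mapsto[a\otimes x_i]$. The right side is a finite sum, because $\theta_X$ kills a power of $(x)$.

An isomorphism of graded vector spaces $\tilde H^*(X)\cong\tilde H^*(Y)$ is induced by an equivalence $\tilde kX\simeq\tilde kY$. This identifies the sources and the targets of $g_X$ and $g_Y$, and it matches $\theta_X(x_i)$ with $\theta_Y(x_i)$. If the isomorphism is multiplicative, then \eqref{eq:substitute} shows that it also matches $\theta_X(g_j)$ with $\theta_Y(g_j)$. The maps $g_X$ and $g_Y$ then correspond up to homotopy, and (i) follows.

For (ii), let $p>0$ first. In the homotopy ring of a simplicial commutative $\F_p$-algebra, every class $y$ of positive degree satisfies $y^p=0$. Indeed, the cyclic group of order $p$ acts freely on the terms of the shuffle formula for $y^p$, and the terms in an orbit are equal. Since Frobenius is additive, it follows that $\theta_X(x_i)^p=0$.

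So, in every characteristic, $\theta_X$ kills $(x)^{[p]}+(x)^m$, and so does $\theta_{X^\vee}$. For both spaces we may replace each $g_j$ in \eqref{eq:substitute} by its linear part. The argument for (i) then applies to any linear isomorphism $\tilde H^*(X)\cong\tilde H^*(X^\vee)$.
\end{proof}

When the linear parts in (ii) are zero, $g_X$ factors through the augmentation, and
\begin{equation}\label{eq:split}
X\odot B\simeq S(\tilde kX\otimes V)\otimes_C S(\Sigma\tilde kX\otimes U).
\end{equation}

Lifting the generators in Definition~\ref{def:m} gives a presentation $R=\Lambda[[x_1,\dots,x_n]]/I$. If $R$ is a complete intersection, then $I$ is generated by a regular sequence $f_1,\dots,f_c$, because $\Lambda[[x]]$ is regular. Base change along $\Lambda\to k$ yields
\begin{equation}\label{eq:fiber}
k\otimes^L_\Lambda R\simeq k[[x_1,\dots,x_n]]\otimes_{k[u_1,\dots,u_c]}k,
\end{equation}
where $u_j$ maps to the reduction of $f_j$. These reductions generate $J$. They need not form a regular sequence, and Proposition~\ref{prop:ci} does not require this.

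For the converse we use two results from local algebra.
\begin{enumerate}[(a)]
\item The algebra $\Tor^R_*(k,k)$ is the tensor product of an exterior algebra on odd generators and a divided power algebra on even generators. It is a Hopf algebra. Its dual $\Ext^*_R(k,k)$ is the enveloping algebra of a graded Lie algebra $\pi^*(R)$ of primitive elements. See \cite{GL} and \cite[\S\S6.3, 10.1, 10.2]{Av}.
\item If $R$ is not a complete intersection, then the Lie algebra $\pi^{\geq2}(R)$ is not nilpotent. This is due to Avramov and Halperin \cite[Theorem C]{AH}; see also \cite[\S10.2]{Av}.
\end{enumerate}

\begin{prop}\label{prop:commutator}
Suppose that $R$ is not a complete intersection. In either case (A) or (B), none of the spaces $Y_r$, $r\geq2$, splits.
\end{prop}

\begin{proof}
Put $G=\pi_*\cL_{S^1}$. The attaching map of the $2$-cell induces a map $(w_r)_*\colon G\to G^{\otimes r}$. In positive degrees its image dies in $\pi_*\cL_{Y_r}$. By Proposition~\ref{prop:criterion}, it suffices to show that $(w_r)_*$ is nonzero in some positive degree.

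Divide $\Lambda[[x]]$ by elements of $I$ which lift a basis of the image of $I$ in its cotangent space. This gives a regular local $\Lambda$-algebra $Q$ and a surjection $Q\to R$ which is an isomorphism on cotangent spaces. Let $K=k\otimes^L_QR$, and put
\[ G'=\pi_*\cL^Q_{S^1}(R;k)=\pi_*(k\otimes_Kk). \]
Formula \eqref{eq:circle} and change of base give maps
\[ \Tor^R_*(k,k)\longrightarrow G\longrightarrow G'. \]
The composite $\rho$ is induced by $R\to K$. It respects coproducts, since both are defined by inserting a middle factor $k$ into the derived tensor product. On $G'$ this is the coproduct induced by the pinch map of $S^1$.

Now $\Tor^Q_*(k,k)$ is the exterior algebra on $\Tor_1^R(k,k)$. By (a), $\Tor^R_*(k,k)$ is free over it. The K\"unneth spectral sequence of \eqref{eq:circle}, with base $Q$, is therefore concentrated on its edge. Thus $\rho$ is onto, with kernel the ideal generated by $\Tor_1^R(k,k)$. In particular $G\to G'$ is onto. This map commutes with $(w_r)_*$, so we may work with $G'$.

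A primitive element of $\Ext^*_R(k,k)$ of degree at least two annihilates $\ker\rho$. Hence the dual algebra $(G')^*$ contains $\pi^{\geq2}(R)$. By (b), it contains homogeneous primitive elements $\alpha_1,\dots,\alpha_r$ with
\[ \beta=[\alpha_1,[\alpha_2,\dots,[\alpha_{r-1},\alpha_r]\dots]]\neq0. \]

We detect this bracket with square-zero extensions. Let $N=\bigotimes_{i=1}^r(k\oplus k\varepsilon_i)$, where $\varepsilon_i^2=0$ and $|\varepsilon_i|=|\alpha_i|$. The algebra maps $G'\to N$ form a group under convolution, that is, under the product of $N\otimes(G')^*$. Since $\alpha_i$ is primitive, $\gamma_i=1+\varepsilon_i\otimes\alpha_i$ is such a map. The composite
\[ G'\xrightarrow{(w_r)_*}(G')^{\otimes r}\xrightarrow{\gamma_1\cdots\gamma_r}N \]
is the value of the word $w_r$ on $\gamma_1,\dots,\gamma_r$ in this group.

Let $y=\varepsilon\otimes\alpha$ and $y'=\varepsilon'\otimes\alpha'$ have total degree zero, with $\varepsilon^2=(\varepsilon')^2=0$. Then
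\[ (1+y)(1+y')(1-y)(1-y')=1+yy'-y'y=1\pm\varepsilon\varepsilon'\otimes[\alpha,\alpha']. \]
By iteration, the composite above equals $1\pm\varepsilon_1\cdots\varepsilon_r\otimes\beta$. It is therefore nonzero in a positive degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ci}]
By \eqref{eq:fiber} and Proposition~\ref{prop:ci}(i), condition (i) implies (ii).

For $r\geq3$, the word $w_r$ becomes trivial when all but two of its letters are set equal to $1$. Any two of the standard generators of $H^1(Y_r)$ are therefore pulled back along a map $Y_r\to S^1\vee S^1$. So all cup products of positive-degree classes vanish, and $H^*(Y_r)\cong H^*(Y_r^\vee)$ as rings. Thus (ii) implies (iii).

Finally, (iii) implies (i) by Proposition~\ref{prop:commutator}.
\end{proof}

\section{The torus case}

It remains to detect the equations which do not lie in $\fn^{[p]}$. Tori were used for this purpose for truncated polynomial algebras in \cite{DT,HKLRZ}. The following argument applies to an arbitrary ideal.

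\begin{prop}\label{prop:torus}
Suppose that $m=m(R)$ is finite. In either case (A) or (B), the torus $T^m$ does not split.
\end{prop}

\begin{proof}
Let $B=Hk\wedge_EHR$. In case (A) we have $\pi_0B=\bar R$. In case (B) the ring $\pi_0B=k\otimes_{\F_p}\bar R$ is a finite product, and the factor which supports the augmentation is $\bar R$. The target of \eqref{eq:theta} is a local ring, so $\theta_X$ factors through this factor. In both cases we obtain a $k$-algebra map $\theta_X$ defined on $\bar R$.

Let $\eta$ generate $H^1(S^1)$, and write $\theta_{S^1}(x_i)=\eta\otimes\sigma x_i$. The map $B\to H\bar R$ sends $\sigma x_i\in\pi_1\cL_{S^1}$, up to sign, to the class of $x_i$ in $\Tor_1^{\bar R}(k,k)$. This group is $\fn/\fn^2$, because $J\subseteq\fn^2$. So the classes $\sigma x_i$ are linearly independent.

Let $\eta_1,\dots,\eta_m$ be the standard generators of $H^1(T^m)$. Let $\sigma_jx_i\in\pi_1\cL_{T^m}$ be the image of $\sigma x_i$ under the $j$th circle. By naturality,
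\[ \theta_{T^m}(x_i)=\sum_{j=1}^m\eta_j\otimes\sigma_jx_i+(\text{terms with }d\geq2). \]
The exterior algebra $H^*(T^m)$ has a basis in positive degrees consisting of elements of square zero. Hence $\theta_{T^m}$ kills $\fn^{[p]}$. It also kills $\fn^{m+1}$.

Choose $f=\sum_\alpha c_\alpha x^\alpha\in J$ outside $\fn^{[p]}+\fn^{m+1}$. By the definition of $m$, its monomials of degree less than $m$ lie in $\fn^{[p]}$. So only the monomials of degree $m$ contribute to $\theta_{T^m}(f)$. The elements $\eta_j\otimes\sigma_jx_i$ commute, and the product of two of them with the same $j$ is zero. Expanding gives
\[ 0=\theta_{T^m}(f)=\pm\,\eta_1\cdots\eta_m\otimes\iota_*z, \]
where $\iota$ is the inclusion of the $1$-skeleton and
\[ z=\sum_{|\alpha|=m}\alpha!\,c_\alpha\sum_{x_{i_1}\cdots x_{i_m}=x^\alpha}\sigma x_{i_1}\otimes\dots\otimes\sigma x_{i_m}
\ \in\ (\pi_*\cL_{S^1})^{\otimes m}=\pi_*\cL_{(T^m)^{(1)}}. \]
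The inner sum is over ordered sequences $(i_1,\dots,i_m)$, and $\alpha!=\alpha_1!\cdots\alpha_n!$.

The scalar $\alpha!$ is nonzero in $k$ exactly when $x^\alpha\notin\fn^{[p]}$. By the choice of $f$, we have $z\neq0$. But $\iota_*z=0$, so Proposition~\ref{prop:criterion} shows that $T^m$ does not split.
\end{proof}

\begin{theo}\label{thm:stable}
The following are equivalent.
\begin{enumerate}[(i)]
\item $R$ is a complete intersection and $J\subseteq\fn^{[p]}$.
\item The augmented commutative $Hk$-algebra $\cL^\Lambda_X(R;k)$ depends only on the Betti numbers of $X$.
\item The graded vector space $\pi_*\cL^\Lambda_X(R;k)$ depends only on $\Sigma X$.
\item Every torus splits.
\end{enumerate}
If these conditions fail, the smallest torus which does not split is $T^{m(R)}$ when $R$ is a complete intersection, and $T^2$ when it is not.
\end{theo}

\begin{proof}
Condition (i) implies (ii) by \eqref{eq:fiber} and Proposition~\ref{prop:ci}(ii) with $m=\infty$. Clearly (ii) implies (iii). Since $\Sigma T^j\simeq\Sigma(T^j)^\vee$, condition (iii) implies (iv).

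If $R$ is not a complete intersection, then $T^2=Y_2$ does not split, by Proposition~\ref{prop:commutator}. If $m(R)$ is finite, then $T^{m(R)}$ does not split, by Proposition~\ref{prop:torus}. Hence (iv) implies (i).

If $R$ is a complete intersection and $j<m(R)$, then $T^j$ splits by Proposition~\ref{prop:ci}(ii) with $m=m(R)$. This proves the last assertion.
\end{proof}

Case (B) of Propositions~\ref{prop:commutator} and~\ref{prop:torus} gives the corresponding obstructions over the sphere spectrum.

\begin{theo}\label{thm:sphere}
Let $R$ be a Noetherian local ring with finite residue field $k$ of characteristic $p$. Write $\hat R/p=k[[x_1,\dots,x_n]]/J$ with $J\subseteq\fn^2$. If all tori split for $\cL^\ess_{(-)}(R;k)$, then $R$ is a complete intersection and $J\subseteq(x_1^p,\dots,x_n^p)$. \qed
\end{theo}

\begin{note}
In the stable case, \eqref{eq:split} computes $\cL^\Lambda_X(R;k)$ for every $X$. For $\Lambda=k$ of characteristic $p$, the ring $k[[x,y]]/(x^py)$ is an example which is neither regular nor the completion of a Hopf algebra. The two conditions in Theorem~\ref{thm:stable}(i) are independent. The ring $k[[x,y]]/(x^p,y^p)^2$ satisfies only the second, and $k[[x,y]]/(xy)$ satisfies only the first.
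\end{note}

\section{Affine algebras and number rings}\label{sec:examples}

We first obtain the converse to the smooth case of \cite{DT}.

\begin{cor}
Let $A$ be an algebra of finite type over a field $F$ of characteristic zero. Then $A$ is smooth if and only if, for every maximal ideal $\fm$, the graded vector space $\pi_*\cL^F_X(A;A/\fm)$ depends only on $\Sigma X$. In particular, if $A$ is not smooth, then the $HA$-module $\cL^F_X(A;A)$ is not a stable invariant of $X$.
\end{cor}

\begin{proof}
Put $k=A/\fm$, and let $R$ be the local ring of $k\otimes_FA$ at the kernel of its map to $k$. Then
\[ \cL^F_X(A;A)\wedge_{HA}Hk\simeq\cL^F_X(A;k)\simeq\cL^k_X(R;k). \]
Since $\fn^{[0]}=0$, Theorem~\ref{thm:stable} says that the last term is stable exactly when $R$ is regular. This holds exactly when $A$ is smooth at $\fm$.
\end{proof}

Proposition~\ref{prop:ci} also applies when the coefficients are the ring itself. Let $A=k[t_1,\dots,t_n]/(f_1,\dots,f_c)$ for a regular sequence $f_j$, and let $C$ be an $A$-algebra. Then $C\otimes_kA$ has the form considered there, with $g_j=f_j(t+x)$. So $\cL^k_X(A;A)$ depends only on the ring $H^*(X)$. For truncated polynomial algebras we can decide stability completely, which extends the examples of \cite{DT,HKLRZ} to all exponents and all fields.

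\begin{theo}
Let $A=k[t]/t^e$ with $e\geq2$.
\begin{enumerate}[(i)]
\item If $e(e-1)=0$ in $k$, then the augmented commutative $HA$-algebra $\cL^k_X(A;A)$ depends only on the Betti numbers of $X$.
\item Otherwise, the $HA$-modules $\cL^k_X(A;A)$ for $X=T^2$ and $X=S^1\vee S^1\vee S^2$ are not equivalent.
\end{enumerate}
With coefficients in $k$, the algebra $A$ is stable if and only if $0<p\leq e$.
\end{theo}

\begin{proof}
Here $g=(t+x)^e$. In case (i) we have $e\equiv0$ or $1$ modulo $p$. The identity $(t+x)^p=t^p+x^p$ then shows that $g\equiv et^{e-1}x$ modulo $x^p$. So Proposition~\ref{prop:ci}(ii) applies, with $C=A$.

In case (ii) it suffices to distinguish the two modules after base change to $C=k[t]/t^{e-1}$. Over $C$ we have $g\equiv\binom e2t^{e-2}x^2$ modulo $x^3$. For either space, $\pi_2S(\tilde kX\otimes V)$ is a free $C$-module on two generators. One comes from $H_2(X)$, and the other is the product $\xi_1\xi_2$ of the two generators of degree one.

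By \eqref{eq:substitute}, the map $g_X$ sends both generators of degree one to zero. It sends the generator of degree two to zero for the wedge, and to $y=\pm e(e-1)t^{e-2}\xi_1\xi_2$ for the torus. Thus $\pi_2\cL^k_X(A;C)$ is $C^4$ for the wedge and $C^4/Cy$ for the torus. As $y\neq0$, these have different dimensions.

The last statement is Theorem~\ref{thm:stable} for $J=(t^e)$.
\end{proof}

We end with the rings considered in \cite{DLR}.

\begin{theo}
Let $A$ be the ring of integers in a number field. Let $P$ be a prime of $A$ above $p$, with ramification index $e$ and residue field $k$.
\begin{enumerate}[(i)]
\item If $e=1$ or $e\geq p$, then $\cL^\Z_X(A;k)$ depends only on the Betti numbers of $X$.
\item If $2\leq e<p$, then over $\Z$ the torus $T^j$ splits for $j<e$, while $T^e$ does not. The torus $T^e$ also fails to split over $\ess$.
\end{enumerate}
\end{theo}

\begin{proof}
We may replace $A$ by $R=A^\wedge_P$. The map $k\otimes^L_\Z k\to k\otimes^L_{W(k)}k$ is the projection onto a direct factor. So \eqref{eq:circle} and induction on cells allow us to replace the base $\Z$ by $\Lambda=W(k)$.

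The ring $R$ is regular, hence a complete intersection. We have $\bar R=k$ if $e=1$, and $\bar R=k[[x]]/(x^e)$ otherwise. Thus $m(R)=\infty$ in case (i), and $m(R)=e$ in case (ii). Apply Theorem~\ref{thm:stable} and Proposition~\ref{prop:torus}.
\end{proof}

\begin{note}
By \cite{DLR}, for a fixed residue field the groups $\pi_*\cL^\ess_{S^n}(A;k)$ depend only on whether $P$ is ramified. The theorem shows that the iterated topological Hochschild homology of a number ring cannot in general be assembled from these groups by the stable splitting of the torus. This already fails for $T^2$ and any quadratic field with an odd ramified prime.
\end{note}

\begin{thebibliography}{HKLRZ}

\bibitem[Av]{Av} L.~L. Avramov, \emph{Infinite free resolutions}, in: Six lectures on commutative algebra, Progr. Math. 166, Birkh\"auser, 1998, 1--118.

\bibitem[AH]{AH} L.~L. Avramov and S.~Halperin, \emph{On the non-vanishing of cotangent homology}, Comment. Math. Helv. 62 (1987), 169--184.

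\bibitem[BRY]{BRY} Y.~Berest, A.~C. Ramadoss and W.-K. Yeung, \emph{Representation homology of topological spaces}, Int. Math. Res. Not. (2022).

\bibitem[BS]{BS} E.~H. Brown and R.~H. Szczarba, \emph{On the rational homotopy type of function spaces}, Trans. Amer. Math. Soc. 349 (1997), 4931--4951.

\bibitem[DLR]{DLR} B.~I. Dundas, A.~Lindenstrauss and B.~Richter, \emph{On higher topological Hochschild homology of rings of integers}, Math. Res. Lett. 25 (2018), 489--507; corrected version on the arXiv.

\bibitem[DT]{DT} B.~I. Dundas and A.~Tenti, \emph{Higher Hochschild homology is not a stable invariant}, Math. Z. 290 (2018), 145--154.

\bibitem[GL]{GL} T.~H. Gulliksen and G.~Levin, \emph{Homology of local rings}, Queen's Papers in Pure and Applied Mathematics 20, 1969.

\bibitem[HKLRZ]{HKLRZ} A.~Hedenlund, S.~Klanderman, A.~Lindenstrauss, B.~Richter and F.~Zou, \emph{Loday constructions on twisted products and on tori}, Topology Appl. 316 (2022).

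\bibitem[LR]{LR} A.~Lindenstrauss and B.~Richter, \emph{Stability of Loday constructions}, Homology Homotopy Appl. 24 (2022); arXiv:1905.05619.

\bibitem[P]{P} T.~Pirashvili, \emph{Hodge decomposition for higher order Hochschild homology}, Ann. Sci. \'Ecole Norm. Sup. (4) 33 (2000), 151--179.

\bibitem[Q]{Q} D.~Quillen, \emph{Homotopical algebra}, Lecture Notes in Math. 43, Springer, 1967.

\bibitem[V]{V} T.~Veen, \emph{Detecting periodic elements in higher topological Hochschild homology}, Geom. Topol. 22 (2018); arXiv:1312.5699.

\bibitem[Z]{Z} J.~Zha, \emph{Iterated topological Hochschild homology of $\F_p$ at odd primes}, arXiv:2610.05137.

\end{thebibliography}

\end{document}
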